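# When can Pyragas control stabilize a periodic orbit? A sharp criterion for periodic gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which periodic orbits can be stabilized by the original Pyragas feedback $u=K(t)[x(t)-x(t-T)]$ when the gain has the period $T$ of the orbit. Let $M$ be the monodromy matrix of a linearly controllable orbit. A forced orbit can be stabilized if and only if $\det(I-M)>0$, so the odd-number limitation is the only obstruction for nondegenerate orbits. An autonomous orbit can be stabilized if and only if $\dim\ker(I-M)=1$. In dimension at least two, any decay rate can be achieved. We also treat uncontrollable modes, delays $NT$, and output feedback. The method is to design the two-variable characteristic function that Sieber, Wolfrum, Lichtner and Yanchuk used to analyse large delays.

## 1. The problem and previous results

Pyragas [1] proposed to stabilize a $T$-periodic orbit by feeding back the difference between the present output and the output one period earlier. The control vanishes on the orbit. Allowing a delay of $N\ge1$ periods and linearizing gives

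$$\dot x(t)=A(t)x(t)+B(t)K(t)C(t)\,[x(t)-x(t-NT)].\tag{1}$$

Here $A,B,C$ are smooth real $T$-periodic matrices of sizes $n\times n$, $n\times m$ and $p\times n$. A *gain* is a smooth real $T$-periodic $m\times p$ matrix $K$. For an autonomous orbit of minimal period $T$, these are exactly the gains that can be written as smooth functions of the state. The question is when a stabilizing gain exists.

**Obstructions.** Nakajima [2] proved the odd-number limitation: stabilization is impossible if $\det(I-M)<0$. Fiedler et al. [3] showed that the expected autonomous analogue is false. Hooton and Amann [4] gave a corrected version, which restricts the gain. De Wolff and Schneider [5] showed that the control preserves the geometric multiplicity of the multiplier $1$. Just et al. [6] found bounds on the size of the multiplier for a scalar characteristic equation.

**Existence.** Sufficient conditions are known near bifurcations, as in [3], and for certain fully actuated systems [7]. The strongest general theorem I know is Sieber's [8]. It concerns the *extended* feedback

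$$u=K(t)[\tilde x(t)-x(t)],\qquad \tilde x(t)=(1-\varepsilon)\tilde x(t-T)+\varepsilon x(t-T).$$

It stabilizes an autonomous orbit for small $\varepsilon$, provided that the whole state is measured and the input vector at one instant is cyclic for $M$. Pyragas' scheme is the case $\varepsilon=1$, outside that perturbative regime. Sieber also shows by example that constant gains admit no such general theorem.

Periodic gains were also proposed by Leonov [9]. Other positive results change the controller. They switch it off for whole periods [10], add internal dynamics in discrete time [11], or use delayed outputs without the difference structure [12].

**What is new.** We give necessary and sufficient conditions for the original scheme, for both forced and autonomous orbits. With state feedback and $N=1$, no genericity or controllability assumption is made. I know of no earlier criterion of this kind, even for $B=C=I$. The results are existence theorems, and they do not bound the size of the gain.

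**Method.** The key idea of [13] is to treat the delay factor as an independent complex variable. The Floquet spectra for all $N$ are then sections of one holomorphic function of two variables. We solve the inverse problem: apart from its extreme coefficients and a finite jet, this function can be prescribed approximately by choosing $K$. Stabilization then becomes a problem of zero-free interpolation.

We also use impulsive gains [14], Lie saturation [15], the idea of Heymann's lemma [16], and the interpolation viewpoint of strong stabilization [17].

## 2. Results

The *multipliers* of (1) are the nonzero eigenvalues of its time-$T$ map. We call (1) *stable* if they all lie in the open unit disc $\mathbb D$. We call it *orbitally stable* if $1$ is an algebraically simple multiplier and all others lie in $\mathbb D$. We use the same terms for matrices and their eigenvalues.

Let $\Phi(t,s)$ be the transition matrix of $\dot x=Ax$, and let $b_i$ be the columns of $B$. Put

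$$M=\Phi(T,0),\qquad \beta_i(t)=\Phi(T,t)b_i(t),\qquad \Gamma(t)=C(t)\Phi(t,T).$$

The reachable space is $\mathcal R=\operatorname{span}\{\beta_i(t):t\in\mathbb R,\ 1\le i\le m\}$. It is $M$-invariant because $\beta_i(t-T)=M\beta_i(t)$. Let $r=\dim\mathcal R$, so that the system is *controllable* when $r=n$. Let $M_c=M|_{\mathcal R}$, let $M_u$ be the map induced on $\mathbb R^n/\mathcal R$, and put

$$\chi(z)=\det(I-zM_c).$$

Empty determinants equal $1$, and empty matrices are stable.

For output feedback we need an observability condition. Where $Cb_i\ne0$, define

$$c=\frac{(Cb_i)^{\mathsf T}C}{|Cb_i|^2},\qquad L_0=C(I-b_ic),\qquad L_{k+1}=(\dot L_k+L_kA)(I-b_ic).$$

Then $cb_i=1$ and $L_kb_i=0$. Call $(t,i)$ *regular* if $C(t)b_i(t)\neq0$ and the rows of $L_0(t),\dots,L_{n-2}(t)$ span the annihilator of $b_i(t)$. This is an open condition on $t$. Our hypothesis is:

> **(O)** The vectors $\beta_i(t)$ with $(t,i)$ regular span $\mathcal R$.

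**Condition (O) always holds for state feedback $C=I$**, since then $L_0$ has rank $n-1$ wherever $b_i\ne0$.

**Theorem 1 (delay $T$).** Let $N=1$ and assume (O). Consider the condition

> **(P)** $\det(I-M_c)>0$, and if $r=1$ then also $M_c>-e^2$.

(a) Some gain makes (1) stable if and only if $M_u$ is stable and (P) holds.

(b) Some gain makes (1) orbitally stable if and only if one of the following holds:

- $M_u$ is stable and $\dim\ker(I-M_c)=1$;
- $M_u$ is orbitally stable and (P) holds.

(c) Let $r\ge2$, and let $q$ be a real polynomial of any degree with $q(0)=1$. Suppose either that $q(1)\chi(1)>0$, or that $\dim\ker(I-M_c)=1$ and $q$ has a simple zero at $1$. Then there is a sequence of gains whose multipliers consist of the eigenvalues of $M_u$, of $\deg q$ numbers converging to the reciprocals of the zeros of $q$, and of numbers converging uniformly to $0$.

**Theorem 2 (delay $NT$).** Let $N\geq1$. Assume (O), $r\ge3$, and that $M_u$ is stable. Call a root of unity $\omega$ *admissible* if $\chi(\omega)\neq0$ and, when $\omega$ is real, $\chi(\omega)>0$.

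(a) Some gain makes (1) stable if and only if every $N$-th root of unity is admissible.

(b) Let $C=I$. Some gain makes (1) orbitally stable if and only if $\dim\ker(I-M_c)=1$ and every $N$-th root of unity other than $1$ is admissible.

Thus long delays impose no bound on the strength of the instability that can be removed.

**Theorem 3 (number of inputs and outputs).** Let $n\ge2$.

(a) Suppose $\max(m,p)\ge2$. For every $A$ there is a $C^\infty$-open and dense set of pairs $(B,C)$ for which the conclusions of Theorem 1 hold with $r=n$ and $M_c=M$. So does the conclusion of Theorem 2(a) if $n\ge3$.

(b) Suppose $m=p=1$. There is a nonempty open set of triples $(A,B,C)$ with $\det(I-M)>0$ for which (1) has a real multiplier greater than $1$, for every gain and every $N$.

**Corollary 4 (autonomous nonlinear systems).** Let $f$ be smooth, and let $x_*$ be a nonconstant solution of $\dot x=f(x,0)$ with minimal period $T$. Suppose that its linearization is controllable and $\dim\ker(I-M)=1$. For every $\epsilon\in(0,1)$ there is a polynomial matrix $\mathcal K(x)$ such that $x_*$ is an exponentially orbitally stable solution of

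$$\dot x(t)=f\bigl(x(t),\ \mathcal K(x(t))[x(t)-x(t-T)]\bigr),$$

with all nontrivial multipliers of modulus less than $\epsilon$. In particular, this holds for every hyperbolic periodic orbit of a system $\dot x=f_0(x)+u$.

## 3. The two-variable characteristic function

For $w\in\mathbb C$, let $P_K(w)$ be the monodromy matrix of $\dot x=(A+wBKC)x$. It is entire in $w$. The next lemma is standard (compare [18, Ch. 8] and [13]).

**Lemma 5.** The multipliers of (1), with algebraic multiplicity, are the reciprocals of the zeros of $\det\bigl(I-zP_K(1-z^N)\bigr)$.

*Proof.* Let $U$ be the time-$T$ map on $\mathbb C^n\times L^1([-NT,0];\mathbb C^n)$. Generalized eigenvectors for nonzero eigenvalues lie in the range of $U^N$ and are therefore continuous. So this choice of state space does not affect the multipliers.

Let $x$ be the solution with initial state $(\xi,\varphi)$. Then $(I-zU)(\xi,\varphi)=(\xi-zx(T),y)$, where $y(t)=x(t)-zx(t+T)$. On $[0,T]$,

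$$\dot x=\bigl(A+(1-z^N)BKC\bigr)x-BKC\sum_{j=0}^{N-1}z^jy\bigl(t-(N-j)T\bigr).$$

Given any $(\xi,y)$, this equation determines $x$ on $[0,T]$, and the relation $x(t)=zx(t+T)+y(t)$ then determines $\varphi$. Hence $(\xi,\varphi)\mapsto(\xi,y)$ is an isomorphism that is entire in $z$. In the new variables, $I-zU$ is block triangular with diagonal blocks $I-zP_K(1-z^N)$ and $I$. Analytic equivalence preserves algebraic multiplicities [19]. ∎

Variation of constants gives $P_K(w)=G_K(w)M$, where $G_K(w)$ is the transition matrix from $0$ to $T$ of

$$\dot Y=w\,\Phi(T,t)B(t)K(t)\Gamma(t)\,Y.$$

The range of $G_K(w)-I$ lies in the complexification of $\mathcal R$. Therefore

$$\det(I-zP_K(w))=h_K(z,w)\det(I-zM_u),\qquad h_K(z,w):=\det\bigl((I-zG_K(w)M)|_{\mathcal R}\bigr).\tag{2}$$

For every gain,

$$h_K(0,w)=1,\qquad h_K(z,0)=\chi(z).\tag{3}$$

For a function $h(z,w)$, write $h^\flat(z)=h(z,1-z^N)$. Say that a function is of *type 0* if it has no zero in $\overline{\mathbb D}$. Say that it is of *type 1* if its only zero there is a simple zero at $1$.

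**Necessary conditions.** By (3), $h_K^\flat(0)=1$, and $h_K^\flat(\omega)=\chi(\omega)$ whenever $\omega^N=1$. The function $h_K^\flat$ is real on the real axis. Its order of vanishing at $1$ is at least $\dim\ker(I-M_c)$, as one sees by using a basis of $\mathcal R$ that extends a basis of this kernel. The intermediate value theorem now gives:

- **(N0)** If $h_K^\flat$ is of type 0, all $N$-th roots of unity are admissible.
- **(N1)** If $h_K^\flat$ is of type 1, then $\dim\ker(I-M_c)=1$ and all $N$-th roots of unity other than $1$ are admissible.

**Approximation suffices.** Suppose that $h_{K_j}^\flat\to F$ uniformly near $\overline{\mathbb D}$, where $F$ is of type 0 or 1. By Hurwitz's theorem, $h_{K_j}^\flat$ has the same type for large $j$. In type 1, the single zero stays exactly at $1$, because $h_K^\flat(1)$ does not depend on $K$.

## 4. What a short burst of feedback can do

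Let $\mathcal E$ be the ring of entire functions of $w$ that are real on the real axis. Limits and closures are taken locally uniformly in $w$.

For an open interval $J\subset(0,T)$, let $\mathcal A(J)$ be the closure of the set of all $G_K$ with $K|_{[0,T]}$ supported in $J$. Put $\mathcal A_t=\bigcap_{J\ni t}\mathcal A(J)$. Adding gains with disjoint supports shows that

$$\mathcal A_{t_1}\mathcal A_{t_2}\cdots\mathcal A_{t_s}\subset\mathcal A(J)\qquad\text{if }t_1>\dots>t_s\text{ lie in }J.\tag{4}$$

**Lemma 6.** Let $(t_0,i)$ be regular, with $0<t_0<T$, and write $\beta=\beta_i$. Then $\mathcal A_{t_0}$ contains every finite product of matrices of the following two forms:

$$\exp\bigl(w\,\beta(t_0)\theta\,\Gamma(t_0)\bigr),\qquad\theta\in\mathbb R^{1\times p};$$

$$I+w^n\beta(t_0)g(w),\qquad g\in\mathcal E^{1\times n},\quad g\,\beta(t_0)=0.$$

*Proof.* Fix an open interval $J\subset(0,T)$ of regular times containing $t_0$. Consider matrices $Z(t,w)$ that are polynomial in $w$, with smooth real coefficients on $J$. Call $Z$ *available* if $\exp(aZ(t,\cdot))\in\mathcal A_t$ for all $t\in J$ and $a\in\mathbb R$.

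*Step 1: the available matrices form a Lie algebra and a $C^\infty(J)$-module.* Let $Z_1,\dots,Z_s$ be available. Apply (4) at distinct times and let these times tend to $t$. This gives

$$e^{Z_1(t,\cdot)}\cdots e^{Z_s(t,\cdot)}\in\mathcal A_t.\tag{5}$$

Multiplication by a smooth real function preserves availability by definition. Closure under sums and brackets follows from (5) and the formulas

$$e^{X+Y}=\lim_k\bigl(e^{X/k}e^{Y/k}\bigr)^k,\qquad e^{[X,Y]}=\lim_k\bigl(e^{X/k}e^{Y/k}e^{-X/k}e^{-Y/k}\bigr)^{k^2},$$

which hold uniformly for bounded $X,Y$.

*Step 2: a test for availability.* The matrix $Z$ is available if and only if, for every open interval $J'\subset J$ and every $a\in C_c^\infty(J')$, the transition matrix of $\dot Y=aZY$ across $J'$ lies in $\mathcal A(J')$.

For "only if", approximate the transition matrix by time-ordered products of exponentials and use (4). For "if", let $a$ be a multiple of an approximate delta function.

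In particular, $w\beta(t)\theta(t)\Gamma(t)$ is available for every smooth row $\theta(t)$.

*Step 3: new rows.* Put $\kappa=c\,\Phi(t,T)$ and $\Lambda_k=L_k\Phi(t,T)$. On $J$,

$$\kappa\beta=1,\qquad\Lambda_k\beta=0,\qquad\Lambda_{k+1}=\dot\Lambda_k(I-\beta\kappa).\tag{6}$$

The row $\kappa$ and the rows of $\Lambda_0$ are smooth combinations of the rows of $\Gamma$. So $E=w\beta\kappa$ is available.

We claim that $w^j\beta\lambda$ is available whenever $\lambda$ is a row of $\Lambda_k$ and $j\ge k+1$. Since

$$[E,\,w^j\beta\lambda]=w^{j+1}\beta\lambda,$$

it suffices to treat $j=k+1$. The case $k=0$ follows from Step 2.

Assume the claim for $k$, and put $Z=w^{k+1}\beta\lambda$. Then

$$Z^2=0,\qquad Z\dot Z=(\lambda\dot\beta)\,w^{2k+2}\beta\lambda,\qquad Z\dot ZZ=0.$$

Let $a\in C_c^\infty(J')$ and $\dot Y=a\dot ZY$. Then $\tilde Y=(I-aZ)Y$ satisfies

$$\dot{\tilde Y}=(-\dot aZ-a^2Z\dot Z)\tilde Y.$$

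The coefficient of this equation is available and compactly supported in $J'$. The two equations have the same transition matrix across $J'$. By Step 2, $\dot Z$ is available. Hence so is

$$[E,\dot Z]-(\kappa\dot\beta)\,w^{k+2}\beta\lambda=w^{k+2}\beta\,\dot\lambda(I-\beta\kappa).$$

By (6), this proves the claim for $k+1$.

*Step 4: conclusion.* Let $g$ be a real polynomial row with $g\beta(t_0)=0$. By regularity and Step 3, $w^n\beta(t_0)g(w)$ is the value at $t_0$ of an available matrix. Its square is zero, so its exponential is $I+w^n\beta(t_0)g$. Now use (5), and pass to entire $g$ by Taylor approximation. ∎

## 5. Prescribing the characteristic function

Let $\mathcal H$ be the closure of the set of all $h_K$. Let $d=(-1)^r\det M_c$ be the leading coefficient of $\chi$, and put $S=nr$.

**Proposition 7.** Assume (O) and $r\ge2$. There is $h_0\in\mathcal E[z]$, of degree $r$ in $z$, satisfying (3) and with leading coefficient $de^{-\gamma w}$ for some real $\gamma$, such that

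$$h_0(z,w)+w^S\sum_{j=1}^{r-1}\psi_j(w)z^j\in\mathcal H\qquad\text{for all }\psi_1,\dots,\psi_{r-1}\in\mathcal E.\tag{7}$$

The number $\gamma$ can be prescribed arbitrarily. If $\dim\ker(I-M_c)=1$, one can instead prescribe the real number $\alpha=\partial_wh_0(1,0)$. If in addition $C=I$, one can prescribe both.

*Proof.* *Step 1: choice of times.* Choose a regular pair $(t_1,i_1)$.

If $\dim\ker(I-M_c)=1$, we choose it more carefully. In that case $\operatorname{adj}(I-M_c)=v\eta$, where $Mv=v\ne0$ and $\eta$ is a nonzero functional on $\mathcal R$. By (O), for some $i_1$ there is an interval of regular times on which $\eta\beta_{i_1}\ne0$. Suppose that $\Gamma v$ vanished on this whole interval. Then $\kappa v=0$, and (6) gives $\Lambda_kv=0$ for all $k$. Regularity would force $v=0$. So we may arrange that

$$\eta\beta_{i_1}(t_1)\ne0,\qquad\Gamma(t_1)v\ne0.\tag{8}$$

Next choose $r$ regular pairs whose vectors form a basis of $\mathcal R$. Perturb their times so that they differ from each other and from $t_1$ modulo $T$. Translate them by multiples of $T$ into $(t_1-T,t_1)$. The resulting vectors still generate $\mathcal R$ under $M$.

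List these pairs after $(t_1,i_1)$ in order of decreasing time. Discard any pair whose vector lies in the $M$-invariant subspace generated by its predecessors. Shift the time origin so that the remaining times lie in $(0,T)$. This shift changes $M,\beta_i,\Gamma$ by a common change of basis, and it leaves $\mathcal H$ unchanged.

We now have times $t_1>\dots>t_s$, vectors $u_j=\beta_{i_j}(t_j)$, and invariant subspaces

$$0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_s=\mathcal R,$$

where $W_j$ is generated by $u_1,\dots,u_j$. Let $\nu_j=\dim W_j$. Form a basis $e_1,\dots,e_r$ of $\mathcal R$ by concatenating the chains

$$u_j,\ Mu_j,\ \dots,\ M^{\nu_j-\nu_{j-1}-1}u_j\qquad(j=1,\dots,s).$$

In this basis $M_c$ is upper Hessenberg. Its subdiagonal entries equal $1$, except for zeros in the positions $(\nu_j+1,\nu_j)$ with $1\le j<s$.

From now on, matrices are restricted to $\mathcal R$. When Lemma 6 is applied, functionals on $\mathcal R$ are extended arbitrarily to $\mathbb R^n$.

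*Step 2: filling the subdiagonal.* For $2\le j\le s$, define a functional $\ell_j$ by

$$\ell_jMe_k=\delta_{k,\nu_{j-1}}\quad(k\le\nu_{j-1}),\qquad\ell_je_k=0\quad(k>\nu_{j-1}).$$

This is possible because $MW_{j-1}=W_{j-1}$. We have $\ell_ju_k=0$ for $k\ge j$. Hence $G_j=I+w^nu_j\ell_j$ lies in $\mathcal A_{t_j}$, and

$$G_2\cdots G_sM_c=M_c+w^n\sum_{j=2}^su_j\ell_jM_c.$$

This matrix is upper Hessenberg, and each subdiagonal entry is $1$ or $w^n$.

*Step 3: the parameters $\gamma$ and $\alpha$.* Let $e_k^*$ be the dual basis, and put

$$H(w)=\exp\bigl(we_1\theta\Gamma(t_1)\bigr)\,\exp(\tau we_2e_2^*)\,G_2\cdots G_sM_c,\qquad h_0=\det(I-zH).$$

We take $\tau=0$, with one exception: when $C=I$, $\dim\ker(I-M_c)=1$, and $e_1$ is parallel to $v$. In that case $\nu_1=1$ and $e_2=u_2$, so Lemma 6 gives $\exp(\tau we_2e_2^*)G_2\in\mathcal A_{t_2}$ for every real $\tau$.

The first exponential changes only row 1. The second multiplies row 2 by $e^{\tau w}$. So $H$ is upper Hessenberg, and each subdiagonal entry divides $w^n$ in $\mathcal E$.

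Since $\det G_j=1$, we have

$$\gamma=-\theta\Gamma(t_1)e_1-\tau.$$

This can be prescribed, because $\Gamma(t_1)e_1=C(t_1)b_{i_1}(t_1)\ne0$.

If $\dim\ker(I-M_c)=1$, Jacobi's formula gives

$$\alpha=-\eta H'(0)v=-(\eta e_1)\,\theta\Gamma(t_1)v.$$

Here we used $n\ge2$ and $\tau e_2^*v=0$. By (8), $\alpha$ can be prescribed.

If also $C=I$, then $\theta\Gamma(t_1)$ is an arbitrary functional. When $e_1$ and $v$ are independent, it prescribes both $\gamma$ and $\alpha$. Otherwise use $\theta$ for $\alpha$ and $\tau$ for $\gamma$.

*Step 4: the free coefficients.* Let $g=w^n\sum_{k=2}^rg_ke_k^*$, with $g_k\in\mathcal E$. By Lemma 6 and (4),

$$h:=\det\bigl(I-z(I+e_1g)H\bigr)\in\mathcal H.$$

Put $D=I-zH$. Since $ge_1=0$,

$$I-z(I+e_1g)H=(I+e_1g)(D-e_1g),\qquad\det(I+e_1g)=1.$$

Expand $\det(D-e_1g)$ along the first row. The Hessenberg form gives

$$h=h_0-w^n\sum_{k=2}^rg_k\,H_{21}H_{32}\cdots H_{k,k-1}\;z^{k-1}\det(I-zH^{(k)}),$$

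where $H^{(k)}$ is the principal submatrix with indices $k+1,\dots,r$.

The polynomial $z^{k-1}\det(I-zH^{(k)})$ has lowest term $z^{k-1}$ and degree at most $r-1$. These polynomials therefore form a basis of the $\mathcal E$-module spanned by $z,\dots,z^{r-1}$. Each factor $w^nH_{21}\cdots H_{k,k-1}$ divides $w^S$ in $\mathcal E$. Suitable $g_k$ thus produce every function in (7). ∎

## 6. Proof of Theorem 1

**Part (c).** Take $h_0$ from Proposition 7, and put $F_0(z)=h_0(z,1-z)$. Then

$$F_0(0)=1,\qquad F_0(1)=\chi(1),\qquad F_0'(1)=\chi'(1)-\partial_wh_0(1,0).$$

In the case $q(1)=0$, choose $\alpha$ so that $F_0'(1)=q'(1)$. In both cases, $F_0/q$ is holomorphic near $1$ and positive at $1$.

By Hermite interpolation, there is a real polynomial $\sigma$ with

$$\sigma(0)=0,\qquad\sigma(z)=\log\frac{F_0(z)}{q(z)}+O\bigl((z-1)^S\bigr).$$

Consequently

$$q(z)e^{\sigma(z)}=F_0(z)+z(1-z)^S\psi_1(1-z)$$

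for some $\psi_1\in\mathcal E$. By (7), $qe^\sigma$ is a locally uniform limit on $\mathbb C$ of functions $h_K^\flat$. Hurwitz's theorem, Lemma 5 and (2) give (c).

**Parts (a) and (b).** By (2), it suffices to prove two statements:

1. Some $h_K^\flat$ is of type 0 if and only if (P) holds.
2. Some $h_K^\flat$ is of type 1 if and only if $\dim\ker(I-M_c)=1$.

For $r=0$, both are trivial. For $r\ge2$, necessity follows from (N0) and (N1), and sufficiency follows from the construction above with $q=1$ or $q=1-z$.

Let $r=1$, and write $M_c=\mu$. Statement 2 follows from (N1) and the choice $K=0$. Statement 1 is a scalar problem of the kind studied in [6], and we include a proof. By Liouville's formula,

$$h_K^\flat(z)=1-\mu E_k(z),\qquad E_k(z)=ze^{k(z-1)},\qquad k=-\int_0^T\operatorname{tr}(BKC)\,dt.$$

By (O), $k$ can be any real number. If $\mu\ge1$, then (N0) excludes type 0. If $|\mu|<1$, take $k=0$.

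Suppose that $-e^2<\mu\le-1$, and take $k=1$. For $z=\rho e^{i\phi}$ with $0<\rho\le1$ and $0<\phi<\pi$, the argument of $E_1(z)$ is $\phi+\rho\sin\phi\in(0,\pi)$. So in $\overline{\mathbb D}$ the function $E_1$ is real only on the real axis. There $E_1\ge-e^{-2}>1/\mu$. Thus $h_K^\flat$ is of type 0.

Finally, suppose that $\mu\le-e^2$. It suffices to show that $E_k(\overline{\mathbb D})$ contains $[-e^{-2},0]$ for every real $k$. If $k\le1$, this follows from $E_k(0)=0$ and $E_k(-1)=-e^{-2k}$.

If $k>1$, choose $\phi_0\in(0,\pi)$ with $\phi_0/\sin\phi_0=k$. Follow the real segment from $0$ to $-1/k$, and then the arc

$$z=-\frac{\phi}{k\sin\phi}\,e^{-i\phi},\qquad0<\phi\le\phi_0.$$

This path lies in $\overline{\mathbb D}$, and $E_k$ is real along it. Its initial value is $0$, and its final value is $-\exp(-\phi_0\cot(\phi_0/2))<-e^{-2}$. ∎

## 7. Proof of Theorem 2

Necessity is (N0) and (N1). For sufficiency we construct a function of two variables whose section $h^\flat$ has the required type.

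Throughout, $\omega$ ranges over the $N$-th roots of unity. When $z\in\overline{\mathbb D}$, the point $w=1-z^N$ lies in $\Delta=\{|w-1|\le1\}$. On $\Delta$ we have $|e^{-kw}|\le1$ for $k\ge0$. Also $e^{-kw}\to0$ uniformly away from $w=0$ as $k\to\infty$. This has two consequences.

- **(A)** Suppose that $h^\flat$ is of type 0, and that $\rho(z)$ is a polynomial with $|\rho(\omega)|<|h(\omega,0)|$ for all $\omega$. Then $(h+\rho(z)e^{-kw})^\flat$ is of type 0 for large $k$. Indeed, $|\rho|<|h^\flat|$ near each $\omega$, and elsewhere the perturbation tends uniformly to zero.
- **(B)** For $j\ge1$, $w^je^{-kw}\to0$ uniformly on $\Delta$.

**Step 1: moving the value at $w=0$.** For real $a$, let $\Omega_a$ be the set of real polynomials

$$Q(z)=1+a_1z+\dots+a_{r-1}z^{r-1}+az^r$$

that are nonzero at every $\omega$ and positive at every real $\omega$.

For nonreal $\omega$, the numbers $\omega$ and $\omega^2$ are linearly independent over $\mathbb R$. Since $r\ge3$, the equation $Q(\omega)=0$ defines an affine subspace of codimension two. So $\Omega_a$ is an open convex set with finitely many such subspaces removed. In particular, it is path connected.

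Suppose that $h^\flat$ is of type 0 and $h(\cdot,0)\in\Omega_a$. Along any path in $\Omega_a$, the values $|Q(\omega)|$ have a positive lower bound. Subdivide the path finely and apply (A) to each increment. This moves $h(\cdot,0)$ to any prescribed element of $\Omega_a$ while preserving type 0. Only the coefficients of $z,\dots,z^{r-1}$ change.

**Step 2: a function of type 0.** Start with $h=1$. Choose $R>1+|d|$, and use Step 1 to reach $h(z,0)=1+Rz^2\in\Omega_0$. By (A), we may add $dz^re^{-\gamma w}$ with $\gamma$ large. Now $h(\cdot,0)\in\Omega_d$.

Applying Step 1 again, we obtain for any $Q\in\Omega_d$ a function $h_1\in\mathcal E[z]$ of degree $r$ such that

$$h_1(0,w)=1,\qquad h_1(z,0)=Q(z),$$

its leading coefficient is $de^{-\gamma w}$, and $h_1^\flat$ is of type 0.

In case (a), take $Q=\chi$ and $h=h_1$.

**Step 3: inserting the trivial multiplier.** In case (b), choose $\epsilon>0$ with $2\epsilon<|\chi(\omega)|$ for all $\omega\ne1$. Then $Q=\chi+\epsilon z\in\Omega_d$. Take the corresponding $h_1$, and for $\delta>0$ put

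$$h=h_1-\epsilon z\,\frac{\delta}{\delta+w}.$$

Its coefficients are holomorphic near $\Delta$, and $h(z,0)=\chi(z)$. Moreover,

$$\frac{h^\flat(z)}{1-z}=\frac{(1+z+\dots+z^{N-1})\,h_1^\flat(z)+\delta\,\dfrac{h_1^\flat(z)-\epsilon z}{1-z}}{\delta+1-z^N}.\tag{9}$$

The inner quotient is entire, since $h_1^\flat(1)=\epsilon$.

Each $\omega\neq1$ has a neighbourhood in $\overline{\mathbb D}$, independent of $\delta$, on which $|h_1^\flat|>\epsilon\ge|h^\flat-h_1^\flat|$. So $h^\flat$ has no zero there. Outside these neighbourhoods, the first term in the numerator of (9) is bounded away from zero. Hence $h^\flat$ is of type 1 for small $\delta$.

**Step 4: matching the jet.** Choose $h_0$ in Proposition 7 with the same $\gamma$. In case (b), also require $\alpha=\partial_wh(1,0)$. Then $h-h_0$ involves only $z,\dots,z^{r-1}$, and it vanishes at $w=0$.

For $j=1,\dots,S-1$ in turn, write

$$h-h_0=\rho_j(z)w^j+O(w^{j+1}),$$

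and replace $h$ by $h-\rho_j(z)w^je^{-kw}$ with $k$ large. In case (a), type 0 is preserved by (B).

In case (b), we need the change in $h^\flat/(1-z)$ to be uniformly small. For $j\ge2$, this follows from (B), because $w/(1-z)$ is bounded. For $j=1$, it follows from (B) and $\rho_1(1)=0$, which holds by the choice of $\alpha$. So type 1 is preserved.

We arrive at

$$h=h_0+w^S\sum_{j=1}^{r-1}\psi_j(w)z^j,$$

where the $\psi_j$ are holomorphic near $\Delta$ and real on the real axis. Approximate them by their Taylor polynomials at $w=1$ and apply (7). This yields gains with $h_K^\flat\to h^\flat$ uniformly near $\overline{\mathbb D}$, which suffices by Section 3. ∎

**Remark.** The gain in Theorem 2 depends on $N$, as the large-delay theorem of [13] leads one to expect. Fix a gain, and suppose that $M=P_K(0)$ has spectral radius greater than $1$. If $P_K(1)$ also has spectral radius greater than $1$, this is the strong instability of [13]. If its spectral radius is less than $1$, then $P_K(w)$ has an eigenvalue on the unit circle for some $0<w<1$, which is the weak instability of [13]. In both cases that gain fails for all large $N$.

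## 8. Proofs of Theorem 3 and Corollary 4

**Theorem 3(a).** First let $p\ge2$. Consider the condition that there are $n$ regular pairs with independent vectors. It is open in $(B,C)$, and it implies both $r=n$ and (O).

To prove density, fix distinct times $t_1,\dots,t_n\in(0,T)$. Require that every $(t_j,1)$ be regular and that the vectors $\beta_1(t_j)$ be independent. This is a Zariski-open condition on finite jets of $(B,C)$ at these times. It therefore suffices to give one example.

Near $t_j$, let $\beta_1$ equal the standard basis vector $e_j$. Let the first two rows of $\Gamma$ be

$$e_j^{\mathsf T}\qquad\text{and}\qquad\sum_{k=0}^{n-2}(t-t_j)^k\lambda_k,$$

where the $\lambda_k$ are the other coordinate rows. Let all further rows vanish. Then $\kappa=e_j^{\mathsf T}$, and the second row of $\Lambda_k(t_j)$ is $k!\,\lambda_k$. So $(t_j,1)$ is regular.

If instead $m\ge2$, replace $(A,B,C,K)(t)$ by $(A^{\mathsf T},C^{\mathsf T},B^{\mathsf T},K^{\mathsf T})(-t)$. This exchanges $m$ and $p$ and transposes $P_K(w)$. By Lemma 5 it preserves all multipliers.

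**Theorem 3(b).** Let $A_0$ be obtained from $\operatorname{diag}(1,1,-1,\dots,-1)$ by making all off-diagonal entries small and positive. Then $\det(I-e^{TA_0})>0$. Let $(A,B,C)$ be sufficiently $C^1$-close to $(A_0,e_1,e_1^{\mathsf T})$, so that $\det(I-M)>0$ as well.

Use the periodic basis

$$B(t),\qquad e_j-B(t)\,\frac{C(t)e_j}{C(t)B(t)}\quad(2\le j\le n),$$

which is $C^1$-close to the standard one. In these coordinates, $A$ still has positive off-diagonal entries and $A_{22}>0$. The term $wBKC$ affects only the $(1,1)$ entry.

For every real $w$, the matrix $P_K(w)$ is therefore nonnegative, and its $(2,2)$ entry is at least $\exp\int_0^TA_{22}\,dt>1$. By the Perron–Frobenius theorem, its spectral radius $\varrho(w)>1$ is an eigenvalue.

The continuous function $z\varrho(1-z^N)$ vanishes at $z=0$ and exceeds $1$ at $z=1$. So it equals $1$ at some $z\in(0,1)$. By Lemma 5, $1/z>1$ is a multiplier. ∎

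**Corollary 4.** A nonconstant periodic orbit requires $n\ge2$. Theorem 1(c), with $C=I$ and $q=1-z$, gives a gain $K$ for which $1$ is a simple multiplier and all others have modulus less than $\epsilon$. By Lemma 5, (3) and Hurwitz's theorem, this property persists under uniformly small changes of $K$.

Since $T$ is the minimal period, $x_*$ embeds $\mathbb R/T\mathbb Z$ in $\mathbb R^n$. By the Weierstrass theorem, there is a polynomial matrix $\mathcal K$ with $\mathcal K(x_*(t))$ uniformly close to $K(t)$.

The difference $x(t)-x(t-T)$ vanishes on the orbit, so derivatives of $\mathcal K$ do not enter the linearization. The linearization is therefore (1) with gain $\mathcal K(x_*(t))$. For an autonomous retarded equation, a periodic orbit whose multiplier $1$ is simple and whose other multipliers lie in $\mathbb D$ is exponentially orbitally stable [18, Ch. 10]. ∎

## References

1. K. Pyragas, Continuous control of chaos by self-controlling feedback, *Phys. Lett. A* 170 (1992).
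2. H. Nakajima, On analytical properties of delayed feedback control of chaos, *Phys. Lett. A* 232 (1997).
3. B. Fiedler, V. Flunkert, M. Georgi, P. Hövel, E. Schöll, Refuting the odd-number limitation of time-delayed feedback control, *Phys. Rev. Lett.* 98 (2007), 114101.
4. E. W. Hooton, A. Amann, An analytical limitation for time-delayed feedback control in autonomous systems, arXiv:1109.1138.
5. B. de Wolff, I. Schneider, Geometric invariance of determining and resonating centers: odd- and any-number limitations of Pyragas control, arXiv:2103.09168.
6. W. Just et al., Limits of time-delayed feedback control, *Phys. Lett. A* 254 (1999).
7. H. Nakajima, Some sufficient conditions for stabilizing periodic orbits without the odd-number property by delayed feedback control, *Phys. Lett. A* 327 (2004).
8. J. Sieber, Generic stabilizability for time-delayed feedback control, *Proc. R. Soc. A* 472 (2016); arXiv:1508.05671.
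9. G. A. Leonov, Pyragas stabilizability via delayed feedback with periodic control gain, *Systems Control Lett.* 69 (2014).
10. A. Cetinkaya et al., Stabilizing unstable periodic orbits with delayed feedback control in act-and-wait fashion, arXiv:1801.05135.
11. S. Yamamoto, T. Hino, T. Ushio, Dynamic delayed feedback controllers for chaotic discrete-time systems, *IEEE Trans. Circuits Syst. I* 48 (2001).
12. K.-K. Zhang, E. Fridman, Using delays for prescribed-time static output feedback stabilization of LTI controllable and observable systems, arXiv:2610.38417.
13. J. Sieber, M. Wolfrum, M. Lichtner, S. Yanchuk, On the stability of periodic orbits in delay equations with large delay, arXiv:1101.1197.
14. P. Brunovský, Controllability and linear closed-loop controls in linear periodic systems, *J. Differential Equations* 6 (1969).
15. V. Jurdjevic, I. Kupka, Control systems subordinated to a group action: accessibility, *J. Differential Equations* 39 (1981).
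16. M. Heymann, Comments on "On pole assignment in multi-input controllable linear systems", *IEEE Trans. Automat. Control* 13 (1968).
17. D. C. Youla, J. J. Bongiorno, C. N. Lu, Single-loop feedback-stabilization of linear multivariable dynamical plants, *Automatica* 10 (1974).
18. J. K. Hale, S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993.
19. M. A. Kaashoek, S. M. Verduyn Lunel, Characteristic matrices and spectral properties of evolutionary systems, *Trans. Amer. Math. Soc.* 334 (1992).
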